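\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Co}{\mathbb C}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Alb}{\operatorname{Alb}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Rem}[Th]{Remark}

\title{Solvable Quotients of K\"ahler Groups\\ and Similarities of Hilbert Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short direct proof of Brudnyi's theorem on eigen-characters of
metabelian quotients of K\"ahler groups. It rests on one linear elliptic
equation, one integration by parts and the maximum principle.
\end{abstract}

\section{Introduction.}
We begin with some terminology. Throughout, $M$ is a compact connected
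K\"ahler manifold and $G=\pi_1(M)$.

\begin{Def}
A similarity of ratio $r>0$ of a real Hilbert space is a map
$\xi\mapsto rU\xi+b$ with $U$ orthogonal. A fibration is a surjective
holomorphic map $f:M\to C$ with connected fibres onto a compact Riemann
surface. Its fibre group is the image in $G$ of the fundamental group of a
smooth fibre.
\end{Def}

Write $\mathcal F_\infty$ for the free group of countably infinite rank. The
purpose of this note is to give a simple proof of the main theorem of [Br].

\begin{Th}[Brudnyi]\label{main}
Let $p:G\to H$ be a surjection onto an extension
$$
\{0\}\longrightarrow A\longrightarrow H\longrightarrow B\longrightarrow\{0\}
$$
of abelian groups with $1\le\dim\Q\otimes A<\infty$. If $p^{-1}(A)$ has no
quotient isomorphic to $\mathcal F_\infty$, then every eigen-character
$B\to\Co^*$ of the conjugation action of $B$ on $\Q\otimes A$ has finite order.
\end{Th}

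We deduce it from the following statement, which is proved in Section 3.

\begin{Th}\label{sim}
Let $G$ act on a separable real Hilbert space $E$ by similarities, not all of
ratio $1$, and without a common fixed point. Then there is a fibration
$f:M\to C$ whose fibre group fixes a point of $E$.
\end{Th}

\begin{Rem}\rm
(1) The proof in [Br] uses the description of the Green--Lazarsfeld set due
to Beauville [Be], Simpson [S1] and Campana [Ca], which was obtained with the
help of transcendental number theory. The shortest earlier route known to us
goes through Delzant's proof of that description [D1], which essentially
contains Proposition \ref{aff} below. There one chooses an absolute value for
which the character is not unitary, and two separate theories take over. An
archimedean absolute value is handled by Beauville's theorem. A
non-archimedean one is handled by the Bruhat--Tits tree, the
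Bieri--Neumann--Strebel invariant, and either Simpson's Lefschetz theorem [S2]
or the work of Gromov and Schoen [GS]; see [NR] and [D2] for other approaches
to this last step.

In the present proof the second theory disappears: the elementary Lemma
\ref{emb} makes both cases instances of Theorem \ref{sim}. That theorem is
proved directly, so Beauville's theorem is not needed either. We use only
textbook facts: Hodge theory of scalar $1$-forms, linear elliptic regularity,
basic properties of analytic sets including Stein factorization, Kronecker's
theorem on roots of unity, and the convex core of a hyperbolic surface.

(2) Several ingredients are borrowed. Kronecker's theorem is used in this way
in [Be] and [D1]. The use of valuations, the commutator cocycle and the fixed
point argument for the fibre group in Section 2 follow [D1]. Lemma \ref{emb}
is a weighted form of the usual affine action attached to a tree
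[BHV, \S2.3]. Equivariant harmonic maps to Hilbert spaces, for isometric
actions, go back to [KS] and [Mo]. Lemma \ref{boch} is a variant of the
Siu--Sampson argument [Siu], [Sa]; for $E=\Co$ it expresses the K\"ahler
identities for rank one local systems that underlie [Be]. The quotient of the
Albanese torus at the end of Section 3 is the one used in [S2]. What we have
not found elsewhere is the treatment of all absolute values by similarities,
and the maximum principle of Lemma \ref{leaf}. Similarities of $E$ fix a point
at infinity of a real hyperbolic space, so Theorem \ref{sim} concerns a case
excluded in the factorization theorem of [DP].
\end{Rem}

\section{Proof of Theorem 1.2.}
Let $K$ be a number field and $\Aff(K)$ the group of maps $t\mapsto at+b$ with
$a\in K^*$, $b\in K$. We call $a$ the linear part of the map. By an absolute
value on $K$ we mean a $\mathfrak p$-adic one or one induced by an embedding in
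$\Co$.

For a fibration $f:M\to C$, let $C^\circ$ be the complement of the finite set
of critical values and $M^\circ=f^{-1}(C^\circ)$. Then $M^\circ\to C^\circ$ is
a smooth fibre bundle with connected fibre $L$, so
\begin{equation}\label{seq}
\pi_1(L)\longrightarrow\pi_1(M^\circ)\longrightarrow\pi_1(C^\circ)
\longrightarrow\{1\}
\end{equation}
is exact. The maps $\pi_1(M^\circ)\to G$ and $\pi_1(C^\circ)\to\pi_1(C)$ are
onto. Hence the fibre group is normal in $G$, and $f_*:G\to\pi_1(C)$ is onto.
Theorem \ref{sim} enters through the next statement.

\begin{Prop}\label{aff}
Let $\rho:G\to\Aff(K)$ be a homomorphism with linear part $\chi$. If $\rho(G)$
is non-abelian and $\chi(G)$ is torsion-free, then $\rho$ factors through
$f_*:G\to\pi_1(C)$ for a fibration $f$ onto a curve $C$ of genus at least $2$.
\end{Prop}
{\bf Proof.} We first place the affine line in a Hilbert space.

\begin{Lm}\label{emb}
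For each absolute value on $K$ there are a separable real Hilbert space $E$,
an action of $\Aff(K)$ on $E$ in which $t\mapsto at+b$ is a similarity of
ratio $|a|$, and an equivariant injection $K\hookrightarrow E$.
\end{Lm}
{\bf Proof.} In the archimedean case take $E=\Co$. Otherwise $|K^*|=q^{\Z}$
with $q>1$. Consider the countable set of balls $D=\{t\in K:|t-t'|\le R\}$,
where $t'\in K$ and $R=R(D)\in q^{\Z}$. Let $E_0$ be the Hilbert space of real
functions $\psi$ on this set with
$$
\|\psi\|^2=\sum_D R(D)^2\psi(D)^2<\infty .
$$
Put $\delta_t(D)=1$ if $t\in D$ and $\delta_t(D)=0$ otherwise. The function
$\delta_t-\delta_0$ is supported on balls of radius less than $|t|$, two of
each radius, so it lies in $E_0$. A map $g:t\mapsto at+b$ permutes the balls
and multiplies their radii by $|a|$. Therefore $\psi\mapsto\psi\circ g^{-1}$
multiplies norms by $|a|$, and it sends $\delta_t$ to $\delta_{g(t)}$. Take
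$E=\delta_0+E_0$, with origin $\delta_0$, and the injection
$t\mapsto\delta_t$.\quad$\Box$

\medskip
Since $\rho(G)$ is non-abelian, $\chi(g_0)\ne1$ for some $g_0\in G$. Then
$\chi(g_0)$ is not a root of unity. By Kronecker's theorem, an element of
$K^*$ all of whose absolute values equal $1$ is a root of unity. So, inverting
$g_0$ if necessary, we have $|\chi(g_0)|<1$ for some absolute value. Let $G$
act on the corresponding space $E\supset K$. The element $g_0$ is a
contraction of $E$, and its only fixed point is its fixed point $t_0\in K$.
Stabilizers of points of $K$ in $\Aff(K)$ are abelian, so $G$ does not fix
$t_0$. Thus Theorem \ref{sim} applies. It gives a fibration $f:M\to C$ whose
fibre group $\Phi$ has a non-empty fixed set $Y\subset E$.

The set $Y$ is closed, and it is $G$-invariant because $\Phi$ is normal. So it
contains $t_0=\lim_{k\to\infty} g_0^k\xi$, where $\xi\in Y$, and with it the
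orbit $Gt_0\subset K$. An affine map of $K$ with two fixed points is the
identity. Hence $\rho(\Phi)=\{1\}$, and by (\ref{seq}) $\rho$ induces a
homomorphism $\rho^\circ:\pi_1(C^\circ)\to\rho(G)$.

Let $\ell$ be a small loop around a critical value $c$. Take a holomorphic
disc in $M$ centred on $f^{-1}(c)$ and not contained in it. A small circle
about the centre of this disc lies in $M^\circ$, is null-homotopic in $M$, and
projects to a loop freely homotopic to $\ell^k$ for some $k\ge1$. So
$\rho^\circ(\ell)^k=1$. But $\rho(G)$ is torsion-free, since $\chi(G)$ and the
additive group $K$ are. Hence $\rho^\circ(\ell)=1$, and $\rho$ factors through
$\pi_1(C)$. As $\rho(G)$ is non-abelian, $C$ has genus at least
$2$.\quad$\Box$

\medskip
We turn to Theorem \ref{main}. Put $N=p^{-1}(A)$, so that $G/N=B$ is a
finitely generated abelian group. Suppose that an eigen-character $\chi$ has
infinite order, and view it as a character of $G$. Let $K\subset\Co$ be a
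number field containing the eigenvalues of a finite set of generators of $B$.
The generalized $\chi$-eigenspace is a non-zero direct summand of the
$B$-module $K\otimes A$, and it has a one-dimensional quotient on which $B$
acts by $\chi$. This gives a non-zero homomorphism $\lambda:N\to K$ with
$$
\lambda(g\nu g^{-1})=\chi(g)\lambda(\nu)\qquad(g\in G,\ \nu\in N).
$$
Replace $G$ by the preimage of a torsion-free subgroup of finite index in
$\chi(G)$, and $M$ by the corresponding finite covering. The new group still
contains $N$, and now $\chi(G)$ is infinite and torsion-free.

Choose $g_0$ with $\chi(g_0)\neq1$ and set $b(g)=\lambda([g_0,g])$, where
$[g_0,g]=g_0gg_0^{-1}g^{-1}\in N$. The identity
$[g_0,gg']=[g_0,g]\cdot g[g_0,g']g^{-1}$ gives $b(gg')=b(g)+\chi(g)b(g')$. So
$$
\rho(g)t=\chi(g)t+b(g)
$$
defines a homomorphism $\rho:G\to\Aff(K)$. An element $\nu\in N$ acts as
translation by $(\chi(g_0)-1)\lambda(\nu)$, which does not commute with
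$\rho(g_0)$ if $\lambda(\nu)\ne0$. By Proposition \ref{aff}, $\chi$ factors
through a surjection $f_*:G\to\pi_1(C)$, where $C$ has genus at least $2$.

The normal subgroup $N'=f_*(N)$ of $\pi_1(C)$ contains the commutator
subgroup, so it is non-trivial. It has infinite index because $\chi(N)=\{1\}$
and $\chi(G)$ is infinite. It is classical that such a subgroup is isomorphic
to $\mathcal F_\infty$. Indeed, $N'$ is free, being the fundamental group of a
non-compact hyperbolic surface $S$ covering $C$. It has no parabolic elements,
so if it were finitely generated, all closed geodesics of $S$ would lie in a
compact convex core. But $S$ has a closed geodesic, and its translates under
the infinite deck group leave every compact set. Thus $N$ maps onto
$\mathcal F_\infty$, contrary to the hypothesis.\quad$\Box$

\section{Proof of Theorem 1.3.}
Let $\omega$ be the K\"ahler form and $n=\dim_{\Co}M$. For $n=1$ the identity
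map is the required fibration, so let $n\ge2$. Write the action as
$g\xi=r(g)U(g)\xi+b(g)$, and let $X$ be the universal covering of $M$. By Hodge
theory, the non-zero homomorphism $\log r$ is given by the periods of
$\operatorname{Re}\theta$ for a closed holomorphic $1$-form $\theta\ne0$ on
$M$. If $h+iy$ is a primitive of $\theta$ on $X$, then $h$ is pluriharmonic
and
$$
h(gx)=h(x)+\log r(g).
$$
Let $\mathcal E$ be the flat Hilbert bundle on $M$ whose sections are the maps
$s:X\to E$ with $s(gx)=U(g)s(x)$. For a smooth equivariant map $u:X\to E$, the
form $e^{-h}du$ descends to an $\mathcal E$-valued form on $M$. A subscript
$k$ will denote coordinates in a fixed orthonormal basis of $E$. We put
$\Delta=\operatorname{div}\operatorname{grad}$ and
$d^c=i(\bar\partial-\partial)$.

\begin{Lm}\label{exist}
There is a smooth equivariant map $u:X\to E$ such that
\begin{equation}\label{pde}
\Delta u=2\langle dh,du\rangle .
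\end{equation}
\end{Lm}
{\bf Proof.} As the action is affine, a partition of unity gives a smooth
equivariant map $u_0$. Let $P=-\Delta+|dh|^2$. Since $\Delta h=0$, every
smooth map $u$ satisfies
$$
P(e^{-h}u)=-e^{-h}\bigl(\Delta u-2\langle dh,du\rangle\bigr).
$$
In particular $\sigma=-P(e^{-h}u_0)$ is a smooth section of $\mathcal E$. It
suffices to find a smooth section $s$ with $Ps=\sigma$ and to put
$u=u_0+e^hs$.

On scalar functions on $M$, the lowest eigenvalue $\kappa$ of $P$ is positive
because $dh\not\equiv0$. For a section $s$ we have $|d|s||\le|ds|$ almost
everywhere, whence
$$
\int_M\bigl(|ds|^2+|dh|^2|s|^2\bigr)\ge\kappa\int_M|s|^2 .
$$
So the left side is equivalent to the square of the $W^{1,2}$-norm, and the
Riesz representation theorem gives a weak solution $s$. Locally the equation
consists of the scalar equations $Ps_k=\sigma_k$. Squaring the interior
elliptic estimates and summing over $k$, we get $s\in W^{l,2}_{\rm loc}$ for
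all $l$. Hence $s$ is smooth.\quad$\Box$

\medskip
Fix such a map $u$. It is not constant, because $G$ has no fixed point. Let
$Z\subset M$ be the zero set of $\theta$. By a \emph{leaf} we mean a leaf of
the foliation $\ker\theta$ of $M\setminus Z$.

\begin{Lm}\label{boch}
The map $u$ is locally constant along the preimage of every leaf.
\end{Lm}
{\bf Proof.} Consider the following $\mathcal E$-valued forms on $M$:
$$
\eta=e^{-h}du,\qquad \tau=e^{-h}d^cu,\qquad \beta=d^ch\wedge\eta,
$$
$$
\gamma=d\tau+\beta=e^{-h}\bigl(dd^cu-dh\wedge d^cu-du\wedge d^ch\bigr).
$$
The form $\gamma$ is real of type $(1,1)$, and (\ref{pde}) says that its trace
is zero. We multiply $\mathcal E$-valued forms using the inner product. We have
$\beta\wedge\beta=0$. From $d\eta=-dh\wedge\eta$ and $dd^ch=0$ we get
$d\beta=-dh\wedge d^ch\wedge\eta$. Therefore
$$
\gamma\wedge\gamma=d(\tau\wedge d\tau+2\tau\wedge\beta)
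+2\,dh\wedge d^ch\wedge\eta\wedge\tau ,
$$
and Stokes' theorem gives
\begin{equation}\label{stokes}
\int_M\gamma\wedge\gamma\wedge\omega^{n-2}
=2\int_M dh\wedge d^ch\wedge\eta\wedge\tau\wedge\omega^{n-2}.
\end{equation}
If $\gamma_k$ has eigenvalues $a_1,\dots,a_n$ at a point, then
$\gamma_k\wedge\gamma_k\wedge\omega^{n-2}$ is a positive multiple of
$\bigl((\sum a_j)^2-\sum a_j^2\bigr)\omega^n$. As $\sum a_j=0$, the left side
of (\ref{stokes}) is at most $0$. Since
$d\phi\wedge d^c\phi=2i\,\partial\phi\wedge\bar\partial\phi$ for real $\phi$,
the integrand on the right is a positive multiple of
$e^{-2h}\sum_k|\partial h\wedge\partial u_k|^2\,\omega^n$. Hence it vanishes.
As $2\partial h=\theta$, we obtain $\theta\wedge\partial u_k=0$ for all $k$.
The functions $u_k$ are real, so $du$ vanishes on $\ker\theta$ wherever
$\theta\ne0$.\quad$\Box$

\begin{Lm}\label{leaf}
The union of the compact leaves has non-empty interior.
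\end{Lm}
{\bf Proof.} The function
$$
w=e^{-2h}|du|^2/|dh|^2
$$
descends to $M\setminus Z$ and is not identically zero. Near a point where
$\theta\neq0$, Lemma \ref{boch} shows that $u$ is a function of $h$ and $y$
alone. These two functions are harmonic, with orthogonal gradients of equal
length. So (\ref{pde}) becomes $u_{hh}+u_{yy}=2u_h$. It follows that the map
$v=e^{-h}(u_h,u_y)$, with values in $E\oplus E$, satisfies $v_{hh}+v_{yy}=v$.
Since $w=|v|^2$,
$$
w_{hh}+w_{yy}=2|v|^2+2|v_h|^2+2|v_y|^2\ge2w .
$$
Thus \emph{$w$ is constant on leaves and does not attain a maximum on
$M\setminus Z$.}

Next, $\theta$ has a primitive $\phi$ on an open set $V\supset Z$ with
$\phi|_Z=0$. Indeed, a holomorphic function is locally constant on its
critical set. So, for some $\epsilon>0$, there is a primitive vanishing along
$Z$ on each ball of radius $3\epsilon$ centred on $Z$. These primitives glue
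on the union $V$ of the concentric balls of radius $\epsilon$: if two small
balls meet, both primitives are defined on the first one and vanish at its
centre.

Choose an open set $W\supset Z$ with $\overline W\subset V$. The compact set
$M\setminus W$ is non-empty because $\theta$ is not exact. Let $\mu$ be the
maximum of $w$ on it. As $\mu$ is not a maximum of $w$ on $M\setminus Z$, the
set $\{w>\mu\}$ is a non-empty open union of leaves contained in $W$. Its open
subset $\Omega=\{w>\mu,\ \phi\ne0\}$ is also non-empty. A leaf through a point
of $\Omega$ stays in $W$, so it is a connected component of a level set
$\phi^{-1}(c)$ with $c\ne0$. This level set misses $Z$ and is a closed
submanifold of $V$. The leaf is therefore closed in $V$ and contained in the
compact set $\overline W\subset V$. Hence it is compact.\quad$\Box$

\medskip
It remains to construct the fibration. View $\theta$ as an invariant form on
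$\Alb(M)$, and let $T$ be the largest complex subtorus to which it restricts
to zero. The map $\alpha:M\to\Alb(M)/T$ is not constant, since $\theta$ is
pulled back by it. If $L$ is a compact leaf, then $\theta|_L=0$, so the image
of $\Alb(L)\to\Alb(M)$ lies in $T$ and $\alpha(L)$ is a point. By Lemma
\ref{leaf}, $d\alpha$ has rank at most $1$ on a non-empty open set, and hence
everywhere. So $\alpha(M)$ is a curve, and the Stein factorization of $\alpha$
is a fibration $f:M\to C$ which contracts every compact leaf.

By Lemma \ref{leaf} again, some compact leaf $L$ lies in a smooth fibre of
$f$. This fibre is connected and has the same dimension as $L$, so it equals
$L$. The fibre group preserves a connected component $\widetilde L$ of the
preimage of $L$ in $X$. By Lemma \ref{boch}, $u(\widetilde L)$ is a single
point of $E$, and by equivariance the fibre group fixes it.\quad$\Box$

\end{document}
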